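\documentclass{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\init}{in}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\co}[1]{\langle #1 \rangle}

\begin{document}

\title[Parameters of Hermitian-lifted codes]{Carries and the parameters of Hermitian-lifted codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Hermitian-lifted code} consists of the functions on the $q^3$ affine points of the Hermitian curve that have degree less than $q$ along every non-vertical line. It was introduced by L\'opez, Malmskog, Matthews, Pi\~nero-Gonz\'alez and Wootters as a locally recoverable code of high availability. Unlike a lifted Reed--Solomon code, it is not spanned by monomials, and its dimension has been known only in small cases. In this paper, we find the dimension for every prime power $q = p^e$, by showing that the initial forms of codewords are governed by a condition on carries in base $p$. For fixed $p$ the rate tends to $1/(2p+1)$. The best previous lower bounds were $1/10$ for $p = 2$ and $1/(4p+4)$ in general. We also raise the lower bound on the minimum distance from $q^2$ to $(q^3+q)/2$, which is the exact value when $q$ is even. Thus these codes are asymptotically good in every characteristic.
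\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A basic goal of coding theory is to construct long codes in which each symbol can be recovered from many small, disjoint sets of other symbols. One successful method is the \emph{lifting} of Guo--Kopparty--Sudan \cite{GKS}, which takes all functions on an affine space that have low degree along every line. In small characteristic, there are far more such functions than there are polynomials of low degree.

L\'opez, Malmskog, Matthews, Pi\~nero-Gonz\'alez and Wootters \cite{LMMPW} carried this construction over to the Hermitian curve. Let $q = p^e$ with $p$ prime, let $\FF = \FF_{q^2}$, and write $\bar x = x^q$. The curve has $q^3$ affine points,
\[
  H = \{(x,y) \in \FF^2 : y + \bar y = x \bar x\}.
\]
The \emph{Hermitian-lifted code} $\cC = \cC_q$ is the space of functions $f : H \to \FF$ such that, for every non-vertical line $\ell \subset \FF^2$, the restriction of $f$ to $\ell \cap H$ agrees with a polynomial in $x$ of degree at most $q-1$. Each symbol of a codeword can be recovered from any one of $q^2 - 1$ disjoint sets of $q$ other symbols.

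The dimension and minimum distance of $\cC$ have remained open. A lifted Reed--Solomon code is spanned by the monomials it contains, but $\cC$ is not, so counting monomials gives only lower bounds. Such bounds are found in \cite{LMMPW} for $p = 2$ and by Malmskog--Nevo \cite{MN} for odd $p$. The strongest are due to Allen, Pab\'on-Cancel, Pi\~nero-Gonz\'alez and Polanco \cite{APPP}, who raise the problem of identifying the remaining codewords and their effect on the distance. We review these results in Section \ref{sec:known}.

Our main result (Theorem \ref{thm:main}) gives explicit generators for $\cC$, together with the formula
\begin{equation} \label{eq:dim}
  \dim \cC = \frac{q^3 - T^e}{2p+1} + \frac{p\,(T^e - 1)}{p+2} + 1, \qquad T = \binom{p+1}{2},
\end{equation}
valid for all $p$ and $e$. In particular, the rate always exceeds $1/(2p+1)$ and tends to this value as $e \to \infty$. The method is to filter functions by the digit sums of their exponents. Although $\cC$ has no monomial basis, its associated graded space does. The monomials that occur are indexed by what we call \emph{admissible triples} $(a,b,c)$, which are defined by following the initial carry through the sum $a + c + 1$ in base $p$.

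With generators in hand, we turn to the minimum distance $d(\cC)$. We prove (Theorem \ref{thm:dist}) that
\begin{equation} \label{eq:dist}
  \frac{q^3+q}{2} \leq d(\cC) \leq q^3 - \frac{q^3 - q}{p}.
\end{equation}
The two sides agree for $p = 2$. So in the case originally considered in \cite{LMMPW}, both parameters are now determined, and the rate and relative distance tend to $1/5$ and $1/2$. For odd $q$ we do not determine the exact distance; see Section \ref{sec:ques}.

\section{Functions on the Hermitian curve} \label{sec:functions}

Let $\cA$ be the algebra of all functions $H \to \FF$. The relations $x^q = \bar x$, $\bar x^q = x$ and $y^q = x\bar x - y$ show that $\cA$ is spanned by the $q^3$ monomials
\begin{equation} \label{eq:basis}
  x^a \bar x^b y^c, \qquad 0 \leq a, b, c \leq q-1,
\end{equation}
so these form a basis. We write $f_{a,b,c}$ for the coefficients of $f$ in this basis, and $\bar f$ for the function $f^q$.

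The set $H$ is a group under
\[
  (x', y') \cdot (x, y) = (x' + x,\ y' + y + \bar x' x).
\]
A \emph{translate} of $f$ is a function $P \mapsto f(P' \cdot P)$ with $P' \in H$. Left multiplication by $P'$ is an affine map of the plane that permutes the non-vertical lines and shifts $x$ by a constant. Hence $\cC$ is closed under translation.

\subsection{Parity checks} \label{sec:checks}

Each non-vertical line has the form $\{(\xi + u, \eta + \bar\xi u) : u \in \FF\}$ for a unique $(\xi, \eta) \in \FF^2$. The point with parameter $u$ lies on $H$ exactly when
\[
  u \bar u = \gamma, \qquad \text{where} \quad \gamma = \eta + \bar\eta - \xi\bar\xi \in \FF_q.
\]
If $\gamma = 0$, the line meets $H$ once and imposes no condition. If $\gamma \neq 0$, we call the line a \emph{secant}. It meets $H$ in $q+1$ points, at which
\begin{equation} \label{eq:on_line}
  x = \xi + u, \qquad \bar x = \bar\xi + \gamma u^{-1}, \qquad y = \eta + \bar\xi u, \qquad \bar y = \bar\eta + \xi\gamma u^{-1}.
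\end{equation}
Thus a polynomial expression $f$ in $x, \bar x, y, \bar y$ becomes a Laurent polynomial $\sum_k \co{f}_k u^k$ on the secant. The sum of $u^k$ over the roots of $u^{q+1} = \gamma$ is $\gamma^{k/(q+1)}$ if $q+1$ divides $k$, and zero otherwise. Consequently
\begin{equation} \label{eq:check}
  \sigma_{\xi,\eta}(f) := \sum_{u\bar u = \gamma} u\, f(\xi + u, \eta + \bar\xi u) = \sum_{j \in \mathbb{Z}} \gamma^j \co{f}_{j(q+1)-1}.
\end{equation}
Apply this to the polynomial of degree at most $q$ that interpolates $f$ on the secant. We find that $\sigma_{\xi,\eta}(f)$ is $\gamma$ times its coefficient of $u^q$. Therefore
\[
  f \in \cC \iff \sigma_{\xi,\eta}(f) = 0 \text{ for every secant}.
\]
The horizontal secants already force certain coefficients to vanish.

\begin{lem} \label{lem:horizontal}
If $f \in \cC$ and $F = \bar f$, then $f_{b-1,b,c} = 0$ and $F_{b,b-1,c} = 0$ for all $1 \leq b \leq q-1$ and $0 \leq c \leq q-1$.
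\end{lem}
\begin{proof}
Take $\xi = 0$. The monomial \eqref{eq:basis} contributes to $\sigma_{0,\eta}$ only if $q+1$ divides $1 + a - b$, that is, only if $a = b-1$. Hence
\[
  \sum_{b=1}^{q-1} \sum_{c=0}^{q-1} f_{b-1,b,c}\, \gamma^b \eta^c = 0 \qquad \text{whenever} \quad \eta + \bar\eta = \gamma \neq 0.
\]
There are $q$ choices of $\eta$ for each $\gamma$, so $\sum_b f_{b-1,b,c} \gamma^b = 0$ for each $c$. There are $q - 1$ choices of $\gamma$, so all these coefficients vanish. For $F$, apply the same argument to the conjugate equations $\sum_u \bar u F(u, \eta) = 0$.
\end{proof}

\subsection{The digit filtration} \label{sec:filtration}

Let $s(n)$ be the sum of the base-$p$ digits of $n$. We set
\[
  \deg(x^a \bar x^b y^c) = s(a) + s(b) + 2s(c)
\]
for the monomials \eqref{eq:basis}, and we let $\cA_d$ be the span of those of degree at most $d$. The symbol $\deg f$ will always denote the least $d$ with $f \in \cA_d$. This filtration is modeled on that of Jennings \cite{Jennings} for the group algebra of a $p$-group. Similar digit filtrations are a standard tool for finding $p$-ranks in finite geometry \cite{BS, CSX}. We prove the properties that we need.

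For $0 \leq j < e$, put $x_j = x^{p^j}$, $\bar x_j = \bar x^{p^j}$ and $y_j = y^{p^j}$. These have degrees $1$, $1$ and $2$, and the monomials \eqref{eq:basis} are the products of them with all exponents less than $p$. The $p$th power of each of these generators is another generator of the same degree, with the one exception $y_{e-1}^p = x_0 \bar x_0 - y_0$, which has degree $2$. It follows that
\[
  \deg(fg) \leq \deg f + \deg g, \qquad \deg(f^p) \leq \deg f,
\]
and that the associated graded algebra is
\[
  \cB = \gr \cA = \bigotimes_{j=0}^{e-1} \FF[X_j, Z_j, Y_j]/(X_j^p, Z_j^p, Y_j^p),
\]
where $X_j, Z_j, Y_j$ are the classes of $x_j, \bar x_j, y_j$. The \emph{initial form} $\init(f)$ of a nonzero $f$ of degree $d$ is its class in $\cA_d/\cA_{d-1}$. For a subspace $V \subseteq \cA$, we let $\gr V \subseteq \cB$ be the span of the initial forms of its elements, so that $\dim \gr V = \dim V$.

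Call a subspace of $\cB$ \emph{stable} if it is preserved by the operators
\[
  \partial_{X_j}, \qquad \partial_{Y_j}, \qquad \delta_j = \partial_{Z_j} + X_j \partial_{Y_j} \qquad (0 \leq j < e).
\]

\begin{lem} \label{lem:stable}
If a subspace $V \subseteq \cA$ is closed under translation, then $\gr V$ is stable.
\end{lem}
\begin{proof}
The group law defines an algebra map $\Delta : \cA \to \cA \otimes \cA$ by $(\Delta f)(P', P) = f(P' \cdot P)$. We have
\[
  \Delta x_j = x_j \otimes 1 + 1 \otimes x_j, \quad
  \Delta \bar x_j = \bar x_j \otimes 1 + 1 \otimes \bar x_j, \quad
  \Delta y_j = y_j \otimes 1 + 1 \otimes y_j + \bar x_j \otimes x_j.
\]
So $\Delta$ respects the filtrations and induces an algebra map $\cB \to \cB \otimes \cB$ given by the same formulas. Write $\Delta f = \sum_m m \otimes L_m f$, where $m$ runs over the basis \eqref{eq:basis}. Since the $m$ are linearly independent functions, $L_m f$ is a linear combination of translates of $f$, and so $L_m V \subseteq V$. Also $L_m \cA_d \subseteq \cA_{d - \deg m}$, so $L_m$ induces an operator on $\cB$ that preserves $\gr V$. For $m = x_j$, $y_j$ and $\bar x_j$, the formulas above show that this operator is $\partial_{X_j}$, $\partial_{Y_j}$ and $\delta_j$, respectively.
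\end{proof}

\subsection{Known cases} \label{sec:known}

A monomial \eqref{eq:basis} lying in $\cC$ is traditionally called \emph{good}. The following was known before.
\begin{itemize}
  \item The $\binom{q+1}{2}$ monomials $x^a y^c$ with $a + c \leq q-1$ are good. The rate of the code they span tends to $0$.
  \item For $q = 2^e \geq 4$, the rate of $\cC$ is at least $0.007$ \cite{LMMPW}. For odd $p$, it is bounded below by a positive constant depending on $p$ \cite{MN}.
  \item Larger families of good monomials give the asymptotic lower bound $1/(4p+4)$ for all $p$, and $1/10$ for $p = 2$ \cite{APPP}.
  \item By computer, $\dim \cC = 3, 16, 111$ for $q = 2, 4, 8$, while the good monomials span only $3, 13, 75$ dimensions \cite{APPP}. (The two values for $q = 8$ are transposed there.)
  \item Counting secants through a point of the support gives $d(\cC) \geq q^2$ \cite{LMMPW, APPP}.
\end{itemize}

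\section{Admissible triples} \label{sec:admissible}

Let $0 \leq a, b, c \leq q-1$ have base-$p$ digits $a_j, b_j, c_j$. We call $(a_j, b_j, c_j)$ the $j$th \emph{column} of the triple $(a,b,c)$, and we read the columns in order starting from $j = 0$. We write
\[
  M(a,b,c) = \prod_{j=0}^{e-1} X_j^{a_j} Z_j^{b_j} Y_j^{c_j} = \init(x^a \bar x^b y^c)
\]
and use the same terminology for a triple and for its monomial.

\begin{defn} \label{defn:adm}
A column is \emph{barred} if $b_j \neq 0$. An unbarred column is \emph{high} if $a_j + c_j \geq p-1$, and \emph{low} if $a_j + c_j \leq p-2$. Each triple has exactly one of the following types:
\begin{enumerate}[(I)]
  \item Some column is not high, and the first such column is low.
  \item All columns are high, and the first column different from $(0,0,p-1)$, if there is one, has $c_j \leq p-2$.
  \item Some column is not high, and the first such column is barred.
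  \item All columns are high, and the first column different from $(0,0,p-1)$ exists and has $c_j = p-1$.
\end{enumerate}
The triples of types I and II are called \emph{admissible}.
\end{defn}

In working out the sum $a + c + 1$, the added $1$ enters as a carry into position $0$. A high column passes this carry on, and a low column absorbs it. So a triple has type I when the carry is absorbed before it reaches a nonzero digit of $b$.

\begin{prop} \label{prop:count}
The number of admissible triples is the right side of \eqref{eq:dim}.
\end{prop}
\begin{proof}
Of the $p^3$ columns, $T$ are high and $\binom p2$ are low. Moreover, $T - p = \binom p2$ of the high columns have $c_j \leq p-2$. Sorting by the position $r$ of the deciding column, we find that the numbers of triples of types I and II are
\[
  \binom p2 \sum_{r=0}^{e-1} T^r p^{3(e-1-r)} = \binom p2 \frac{q^3 - T^e}{p^3 - T}
  \qquad \text{and} \qquad
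  1 + \binom p2 \sum_{r=0}^{e-1} T^{e-1-r} = 1 + \binom p2 \frac{T^e - 1}{T - 1}.
\]
Finally, $p^3 - T = \binom p2 (2p+1)$ and $T - 1 = (p-1)(p+2)/2$.
\end{proof}

We next introduce the generators. Given $0 \leq r < e$, we use the abbreviations
\[
  Q = p^r, \qquad R = p^{r+1}, \qquad n = q/Q
\]
throughout this section. Define polynomials over $\FF_p$ in three variables $x, z, y$ by
\[
  G = x^{n-1} y^{n-2}, \qquad
  E = \sum_{i=1}^{n-2} x^{i-1} z^{i+1} y^{n-2-i}, \qquad
  E' = \frac{\partial E}{\partial z} = \sum_{i=1}^{n-2} (i+1)\, x^{i-1} z^{i} y^{n-2-i}.
\]
Regard them as functions on $H$ by setting $z = \bar x$, and put
\begin{align}
  f_r &= (xy)^{Q-1}\, y^{(p-2)Q}\, (y \bar y)^{q-R}, \label{eq:f} \\
  g_r &= y^{Q-1} G^Q + \bar x\, y^{Q-1} (E')^Q + x^{Q-1} (E - \bar x E')^Q. \label{eq:g}
\end{align}

\begin{thm} \label{thm:main}
For every prime power $q = p^e$, the following hold.
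\begin{enumerate}[$($a$)$]
  \item The admissible monomials $M(a,b,c)$ form a basis of $\gr \cC$. In particular, $\dim \cC$ is given by \eqref{eq:dim}.
  \item \label{it:gens} The code $\cC$ is spanned by the translates of the $2e+1$ functions $f_0, \ldots, f_{e-1}$, $g_0, \ldots, g_{e-1}$ and $y^{q-1}$.
\end{enumerate}
\end{thm}

We first show that these functions are codewords and account for all the admissible monomials. We then rule out types III and IV.

\subsection{Constructing codewords} \label{sec:words}

\begin{prop} \label{prop:f}
We have $f_r \in \cC$, and
\[
  \init(f_r) = \prod_{j<r} (X_j Y_j)^{p-1} \cdot Y_r^{p-2} \cdot \prod_{j>r} (X_j Z_j Y_j)^{p-1}.
\]
\end{prop}
\begin{proof}
On a secant, $(xy)^{Q-1} y^{(p-2)Q}$ is a polynomial in $u$ of degree at most $R - 2$. The factor $(y\bar y)^{q-R}$ is an $R$th power, and it involves only exponents that are multiples of $R$ between $R - q$ and $q - R$. So the exponents of $u$ in $f_r$ lie strictly between $-q$ and $q$, and none of them is $-1$ modulo $R$. By \eqref{eq:check}, $f_r \in \cC$.

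For the initial form, note that $(y\bar y)^{q-R} = \prod_{j>r} y_j^{p-1}(x_j \bar x_j - y_j)^{p-1}$, and that in $\cB$ we have $Y_j^{p-1}(X_j Z_j - Y_j)^{p-1} = (X_j Z_j Y_j)^{p-1}$.
\end{proof}

The functions $g_r$ depend on two polynomial identities. For $\Phi \in \FF_p[x,z,y]$, let $\Phi^{(i,j)} \in \FF_p[x,z,y]$ denote the coefficient of $u^i w^j$ in $\Phi(x + u, z + w, y + zu)$. By \eqref{eq:on_line}, on a secant we have
\begin{equation} \label{eq:taylor}
  \co{\Phi}_k = \sum_j \gamma^j\, \Phi^{(k+j,\,j)}(\xi, \bar\xi, \eta).
\end{equation}

\begin{lem} \label{lem:identities}
We have $G^{(n,0)} = -E'$, and $E^{(j-1,j)} = 0$ for all $j \geq 2$.
\end{lem}
\begin{proof}
Expanding directly,
\[
  G^{(n,0)} = \sum_{i=1}^{n-2} \binom{n-1}{n-i} \binom{n-2}{i} x^{i-1} z^i y^{n-2-i}.
\]
Since $n$ is a power of $p$, the two binomial coefficients are congruent modulo $p$ to $(-1)^{n-i}$ and $(-1)^i (i+1)$. As $(-1)^n = -1$ in $\FF_p$, this is the first identity.

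Similarly,
\[
  E^{(j-1,j)} = \sum_{\substack{m, k \geq 0 \\ m + k = n-2-j}} x^m z^{m+1} y^k \sum_{i=1}^{n-2} \pi_{m,k}(i),
  \qquad \pi_{m,k}(i) = \binom{i+1}{j} \binom{i-1}{m} \binom{n-2-i}{k}.
\]
We may assume that $2 \leq j \leq n-2$. Then $\pi_{m,k}(0) = 0$, and $\pi_{m,k}(n-1)$ is divisible by $\binom nj \equiv 0 \pmod p$. So we may extend the inner sum to $0 \leq i \leq n-1$. Now $\pi_{m,k}$ is an integer-valued polynomial of degree $n-2$, hence an integer combination of the $\binom it$ with $0 \leq t \leq n-2$. For each such $t$,
\[
  \sum_{i=0}^{n-1} \binom it = \binom{n}{t+1} \equiv 0 \pmod p. \qedhere
\]
\end{proof}

\begin{prop} \label{prop:g}
We have $g_r \in \cC$, and
\[
  \init(g_r) = \prod_{j<r} Y_j^{p-1} \cdot X_r^{p-1} Y_r^{p-2} \cdot \prod_{j>r} (X_j Y_j)^{p-1}.
\]
\end{prop}
\begin{proof}
Fix a secant, and put $\theta = E'(\xi, \bar\xi, \eta)$ and $\kappa = \co{E'}_{-1}$. We have $E^{(0,1)} = E'$. Differentiating with respect to $w$ and using Lemma \ref{lem:identities}, we also have $(E')^{(j,j)} = (j+1) E^{(j,j+1)} = 0$ for $j \geq 1$. So \eqref{eq:taylor} and the lemma give
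\[
  \co{G}_n = -\theta, \qquad \co{E}_{-1} = \gamma\theta, \qquad \co{E'}_0 = \theta,
\]
and hence
\[
  \co{E - \bar x E'}_{-1} = \gamma\theta - (\bar\xi\kappa + \gamma\theta) = -\bar\xi\kappa.
\]

The exponents of $u$ in the first term of \eqref{eq:g} lie in $[0, 2q]$, and those in the other two terms lie in $[-q, q-1]$. So in \eqref{eq:check}, the first term contributes only through $u^q$, and the others only through $u^{-1}$. A $Q$th power involves only exponents divisible by $Q$. The factors $y^{Q-1}$ and $x^{Q-1}$ have exponents in $[0, Q-1]$. The factor $\bar x y^{Q-1}$ has exponents in $[-1, Q-1]$, and its two extreme terms are $\gamma\eta^{Q-1} u^{-1}$ and $\bar\xi^Q u^{Q-1}$. Therefore
\begin{align*}
  \sigma_{\xi,\eta}\big(y^{Q-1} G^Q\big) &= \gamma\eta^{Q-1} \co{G}_n^Q = -\gamma\eta^{Q-1}\theta^Q, \\
  \sigma_{\xi,\eta}\big(\bar x y^{Q-1} (E')^Q\big) &= \gamma\eta^{Q-1} \co{E'}_0^Q + \bar\xi^Q \co{E'}_{-1}^Q = \gamma\eta^{Q-1}\theta^Q + \bar\xi^Q \kappa^Q, \\
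  \sigma_{\xi,\eta}\big(x^{Q-1} (E - \bar x E')^Q\big) &= \co{E - \bar x E'}_{-1}^Q = -\bar\xi^Q \kappa^Q.
\end{align*}
These add up to zero, so $g_r \in \cC$.

Write $n = p^t$, where $t = e - r$. The first term of \eqref{eq:g} is the monomial $x^{q-Q} y^{q-Q-1}$. It has the asserted initial form, and its degree is $D = (2r + 3t)(p-1) - 2$. We must show that the other terms have smaller degree. Since $s(n-2-i) = t(p-1) - s(i+1)$, the $i$th monomial of $E$ has degree
\[
  2t(p-1) + s(i-1) - s(i+1).
\]
We claim that this is at most $3t(p-1) - 3$. If $s(i+1) \geq 2$, the claim follows from $s(i-1) \leq t(p-1) - 1$. If $s(i+1) = 1$, then $i + 1 \leq n/p$, so $s(i-1) \leq (t-1)(p-1) - 1$, and the claim again follows.

Thus $\deg(E - \bar x E') \leq 3t(p-1) - 3$. The $i$th monomial of $E'$ occurs only if $p \nmid i+1$, in which case $s(i) = s(i+1) - 1$. So $\deg E' \leq 3t(p-1) - 4$. It follows that the second and third terms of \eqref{eq:g} have degrees at most
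\[
  1 + 2r(p-1) + 3t(p-1) - 4 \qquad \text{and} \qquad r(p-1) + 3t(p-1) - 3,
\]
both of which are less than $D$.
\end{proof}

\begin{prop} \label{prop:generate}
A stable subspace of $\cB$ that contains $\init(y^{q-1})$ and all the $\init(f_r)$ and $\init(g_r)$ contains every admissible monomial.
\end{prop}
\begin{proof}
The operators with index $j$ act only on the $j$th tensor factor of $\cB$. So we may work one column at a time and omit the index.
\begin{itemize}
  \item From $X^a Y^c$, the operators $\partial_X$ and $\partial_Y$ produce all of its divisors.
  \item From $Y^{p-2}$, powers of $\delta$ produce each $X^a Y^{p-2-a}$. Hence we obtain all low monomials.
  \item From $(XZY)^{p-1}$ we obtain all monomials. Indeed, $\delta$ acts as $\partial_Z$ on multiples of $X^{p-1}$, and we can apply $\partial_X$ last.
\end{itemize}
Consequently $\init(f_r)$ yields every monomial of type I whose first low column is in position $r$. Likewise $\init(g_r)$ yields every monomial of type II whose first column other than $(0,0,p-1)$ is in position $r$. The only remaining admissible monomial is $\init(y^{q-1})$.
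\end{proof}

\subsection{Excluding the other triples} \label{sec:exclude}

Say that a subspace $W \subseteq \cB$ \emph{avoids} a monomial if that monomial has coefficient zero in every element of $W$. Consider the monomials
\[
  U_r = M(Q-1, Q, 0) = \prod_{j<r} X_j^{p-1} \cdot Z_r,
  \qquad
  V_r = M(q-R+Q, 0, R-1) = \prod_{j<r} Y_j^{p-1} \cdot X_r Y_r^{p-1} \cdot \prod_{j>r} X_j^{p-1},
\]
of types III and IV. They turn out to be the only ones that we need to examine.

\begin{lem} \label{lem:avoid}
Let $W \subseteq \cB$ be a stable subspace that avoids $U_0, \ldots, U_{e-1}$.
\begin{enumerate}[$($a$)$]
  \item \label{it:III} $W$ avoids every monomial of type III.
  \item \label{it:IV} If $W$ also avoids $V_0, \ldots, V_{e-1}$, then it avoids every monomial of type IV.
\end{enumerate}
\end{lem}
\begin{proof}
Start with a single column $(a,b,c)$. Let $h \in \FF[X,Z,Y]/(X^p, Z^p, Y^p)$, and let $\lambda$ be the coefficient of $X^a Z^b Y^c$ in $h$. The operator $\delta$ preserves the ideal $(X)$ and acts as $\partial_Z$ modulo this ideal, while on polynomials free of $Z$ it acts as $X \partial_Y$. This gives the following rules.
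\begin{enumerate}[(1)]
  \item The constant term of $\delta^b \partial_X^a \partial_Y^c h$ is $a!\,b!\,c!\,\lambda$.
  \item If the column is barred, the coefficient of $Z$ in $\delta^{b-1} \partial_X^a \partial_Y^c h$ is $a!\,b!\,c!\,\lambda$.
  \item If the column is high, the coefficient of $X^{p-1}$ in $\delta^{p-1-a} \partial_Y^{a+c-p+1} h$ is $c!\,\lambda$ plus a linear combination of the coefficients of barred monomials in $h$.
\end{enumerate}
All the factorials here are nonzero in $\FF$.

For \ref{it:III}, let $M$ have type III, and induct on the position $r$ of its first barred column. To an element $w \in W$, apply the operator of (3) in the columns $j < r$, that of (2) in column $r$, and that of (1) in the columns $j > r$. The result lies in $W$, so its coefficient of $U_r$ is zero. This coefficient is a nonzero multiple of the coefficient of $M$ in $w$, plus a linear combination of the coefficients of monomials obtained from $M$ by replacing some of the columns $j < r$ with barred ones. Those monomials have type III with an earlier barred column, so $W$ avoids them by induction. Hence $W$ avoids $M$.

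For \ref{it:IV}, let $M$ have type IV. Its first column other than $(0,0,p-1)$ is $(a_r, 0, p-1)$ for some $r$, with $a_r \geq 1$. To $w \in W$, apply $\partial_{X_r}^{a_r - 1}$, together with the operator of (3) in the columns $j > r$. The coefficient of $V_r$ in the result is a nonzero multiple of the coefficient of $M$ in $w$, plus a linear combination of coefficients of monomials of type III. We conclude by \ref{it:III}.
\end{proof}

\begin{prop} \label{prop:avoid}
The space $\gr \cC$ avoids every monomial of type III or IV.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:horizontal} and \ref{lem:stable}, $\gr \cC$ is stable and avoids each $U_r$. So it avoids type III, and by Lemma \ref{lem:avoid} it remains to show that it avoids each $V_r$. The degree of $V_r$ is
\[
  d_r = (e + r + 1)(p-1) + 1.
\]
Let $f \in \cC$ have degree $d_r$. We must prove that $f_{q-R+Q,\,0,\,R-1} = 0$.

We use the secants $y = \alpha x$ through the origin, where $\alpha \in \FF^\times$. For these, $\xi = \bar\alpha$ and $\eta = \gamma = \alpha\bar\alpha$. Putting $u = \bar\alpha\zeta$ with $\zeta^{q+1} = 1$, we have
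\[
  x = \bar\alpha(1 + \zeta), \qquad \bar x = \alpha(1 + \zeta^{-1}), \qquad y = \alpha\bar\alpha(1 + \zeta).
\]
For a triple $(a,b,c)$, write $A = a + c$ and $B = b + c$. Then $\sigma_{\xi,\eta}(x^a \bar x^b y^c) = \bar\alpha^{1 + A + qB} S(A,b)$, where
\begin{equation} \label{eq:S}
  S(A,b) = \sum_{\zeta^{q+1} = 1} \zeta^{1-b} (1 + \zeta)^{A+b} = \binom{A+b}{A+1} + \binom{A+b}{A-q}.
\end{equation}
Indeed, since $A \leq 2q-2$ and $b \leq q-1$, only the terms $\zeta^{b-1}$ and $\zeta^{b+q}$ of $(1+\zeta)^{A+b}$ contribute. As usual, a binomial coefficient with negative lower index is zero. Distinct characters of $\FF^\times$ are linearly independent, so
\begin{equation} \label{eq:relation}
  \sum S(A,b)\, f_{a,b,c} = 0, \qquad \text{summed over the triples with } A + qB \equiv Q - 1 + qR \pmod{q^2-1}.
\end{equation}

Write $A + qB = Q - 1 + qR + k(q^2-1)$. The bounds $0 \leq A, B \leq 2q-2$ force $k \in \{-1, 0, 1\}$. Using also $|A - B| \leq q-1$, we are left with four possibilities for $(A,B)$.

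\emph{Case 1: $(A,B) = (Q, 0)$.} This arises from $k = -1$, and only when $R = q$. Here $b = 0$, and $S(Q,0) = 0$.

\emph{Case 2: $(A,B) = (Q-1, R)$.} Here $0 \leq c \leq Q-1$ and $S(A,b) = \binom{R+Q-1-c}{Q}$. The upper index has digit $0$ in position $r$, so $S(A,b) = 0$ by Lucas's theorem.

\emph{Case 3: $(A,B) = (q+Q-1, R-1)$.} Here $c = R-1-b$ and $a = (q-R) + (Q+b)$, and the condition $a < q$ says that $Q + b < R$. The columns are therefore
\[
  (b_j, b_j, p-1-b_j) \text{ for } j < r, \qquad (b_r + 1, b_r, p-1-b_r) \text{ for } j = r, \qquad (p-1, 0, 0) \text{ for } j > r.
\]
All these monomials have degree $d_r$. If $b \neq 0$, the monomial has type III, so its coefficient in $\init(f)$ is zero, that is, $f_{a,b,c} = 0$. If $b = 0$, the monomial is $V_r$, and $S(A,0) = \binom{q+Q-1}{Q-1} = 1$ in $\FF$.

\emph{Case 4: $(A,B) = (q+Q-2, q+R-1)$.} Here $R \leq b \leq q-1$. Put $m = b + Q - 2$, so that $A + b = q + m$ and $0 \leq m < q+Q-1$. Since $(1+t)^{q+m} = (1+t^q)(1+t)^m$ in $\FF[t]$, formula \eqref{eq:S} becomes
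\[
  S(A,b) = \binom{m}{Q-1} + \binom{m}{Q-2} = \binom{b+Q-1}{Q-1}.
\]
By Lucas's theorem, this vanishes unless $Q \mid b$. So suppose that $b = b'Q + b''R$, with $0 \leq b' \leq p-1$ and $1 \leq b'' \leq q/R - 1$. Then
\[
  a = (Q-1) + b'Q + (b''-1)R, \qquad c = (Q-1) + (p-1-b')Q + (q/R - b'')R.
\]
It follows that $s(a) + s(c) = (e+r)(p-1)$ and $s(b) + s(c) \geq (r+1)(p-1) + 2$. The monomial thus has degree greater than $d_r$, and $f_{a,b,c} = 0$.

Only one term of \eqref{eq:relation} remains, namely $f_{q-R+Q,\,0,\,R-1}$. So it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cC'$ be the span of the translates of $y^{q-1}$, the $f_r$ and the $g_r$, and let $K \subseteq \cB$ be the span of the admissible monomials. Clearly $y^{q-1} \in \cC$, so $\cC' \subseteq \cC$ by Propositions \ref{prop:f} and \ref{prop:g}. By Lemma \ref{lem:stable} and Propositions \ref{prop:generate} and \ref{prop:avoid},
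\[
  K \subseteq \gr \cC' \subseteq \gr \cC \subseteq K.
\]
Hence $\gr \cC = K$, and $\cC' = \cC$ by comparing dimensions. Proposition \ref{prop:count} gives the dimension.
\end{proof}

\subsection{Comparison with good monomials}

Theorem \ref{thm:main} shows that every good monomial is admissible. An admissible monomial need not be good, but it can always be corrected to a codeword by adding terms of lower degree.

For example, let $q = 4$. Of the $16$ admissible monomials, $13$ are good. The other three are the initial forms of
\[
  (x\bar y)^2 = x^2 y^2 + \bar x^3, \qquad
  f_0 = x^2 \bar x^2 y^2 + x\bar x + y, \qquad
  g_0 = x^3 y^2 + x \bar x^3 + \bar x^2 y.
\]
Table \ref{tab:params} lists some further values. For $q = 2, 4, 8$, they agree with the computations quoted in Section \ref{sec:known}.

\begin{table}[ht]
  \begin{tabular}{c|ccccc|cccc}
    $q$ & $2$ & $4$ & $8$ & $16$ & $32$ & $3$ & $5$ & $7$ & $9$ \\ \hline
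    length & $8$ & $64$ & $512$ & $4096$ & $32768$ & $27$ & $125$ & $343$ & $729$ \\
    dimension & $3$ & $16$ & $111$ & $844$ & $6627$ & $7$ & $21$ & $43$ & $121$ \\
    distance & $5$ & $34$ & $260$ & $2056$ & $16400$ & $\geq 15$ & $\geq 65$ & $\geq 175$ & $\geq 369$
  \end{tabular}
  \medskip
  \caption{Parameters of $\cC_q$, as given by Theorems \ref{thm:main} and \ref{thm:dist}}
  \label{tab:params}
\end{table}

\section{Minimum distance} \label{sec:dist}

We recall the following facts about the smooth projective curve with affine equation $y^q + y = x^{q+1}$; see \cite[Lemma 6.4.4]{Stichtenoth}. It has a single point $P_\infty$ at infinity, at which $x$ and $y$ have poles of orders $q$ and $q+1$. The Riemann--Roch space of $mP_\infty$ has a basis consisting of the monomials $x^i y^j$ with $i \geq 0$, $0 \leq j \leq q-1$ and $qi + (q+1)j \leq m$.

Let $\cL$ be this space for $m = q^3 - q$. Its basis monomials have $i < q^2$, so they are among the monomials \eqref{eq:basis}, and we may regard $\cL$ as a subspace of $\cA$. Translations are automorphisms of the curve that fix $P_\infty$, so they preserve $\cL$.

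The pole order of a codeword can exceed $q^3$, in which case it says nothing about the weight. The conjugate of a codeword is better behaved.

\begin{prop} \label{prop:conj}
If $f \in \cC$, then $\bar f \in \cL$.
\end{prop}
\begin{proof}
Conjugation is semilinear and commutes with translation, so by Theorem \ref{thm:main}\ref{it:gens} it suffices to treat the generators. A polynomial in $x, y$ of total degree at most $q^2 - q$ lies in $\cL$. This covers $\bar y^{q-1}$. It also covers $\bar f_r$, which by \eqref{eq:f} is a polynomial of total degree
\[
  q(R-2) + (q+1)(q-R) = q^2 - q - R.
\]

For $g_r$, we replace one factor $\bar x$ by $x^q$ in each monomial of the last two terms of \eqref{eq:g}. The monomials indexed by $i$ become
\[
  x^{q-Q} (x\bar x)^{iQ} y^{q-1-(i+1)Q} \qquad \text{and} \qquad x^{q-Q} (x\bar x)^{(i+1)Q-1} y^{q-(i+2)Q}.
\]
Thus $g_r$ is $x^{q-Q}$ times a form of degree $q - Q - 1$ in $x\bar x$ and $y$. Since $\bar y = x\bar x - y$, the conjugate $\bar g_r$ is a linear combination of the functions
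\[
  x^k \bar x^{q-Q+k} y^{q-Q-1-k}, \qquad 0 \leq k \leq q-Q-1.
\]
Now $x^a \bar x^b y^c$ has pole order at most $q^2 b + (q+1)(a+c)$. If $k < Q$, we have $b \leq q-1$ and $a + c \leq q-2$. If $k \geq Q$, the function agrees on $H$ with $x^{k+1} \bar x^{k-Q} y^{q-Q-1-k}$, for which $b \leq q-3$ and $a + c \leq q-1$. In both cases the pole order is less than $q^3 - q$.
\end{proof}

\begin{thm} \label{thm:dist}
The minimum distance of $\cC$ satisfies \eqref{eq:dist}. In particular, $d(\cC) = (q^3+q)/2$ when $q$ is even.
\end{thm}
\begin{proof}
Let $f \in \cC$ be nonzero, and view $F = \bar f \in \cL$ as a rational function on the curve. We claim that every zero of $F$ in $H$ has multiplicity at least $2$. After a translation, we may assume that the zero is the origin. There $x$ is a local parameter, while $\bar x = x^q$ and $y$ vanish to orders $q$ and $q+1$. Hence
\[
  F = F_{0,0,0} + F_{1,0,0}\, x + O(x^2).
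\]
The first coefficient is zero by assumption, and the second is zero by Lemma \ref{lem:horizontal}. This proves the claim. As $F$ has at most $q^3 - q$ zeros counted with multiplicity, $f$ vanishes at no more than $(q^3-q)/2$ points of $H$. This is the lower bound.

For the upper bound, let $m = q/p$, and fix $\beta \in \FF$ with $\beta + \bar\beta \neq 0$. For $\lambda \in \FF_q$, put
\[
  h_\lambda = (y - \beta)(\bar y - \bar\beta) - \lambda\, (y + \bar\beta)(\bar y + \beta).
\]
Note that $h_1 = -(\beta + \bar\beta)(y + \bar y)$. The M\"obius transformation $y \mapsto (y - \beta)/(y + \bar\beta)$ takes the zeros of $h_\lambda$ to elements of norm $\lambda$, and it takes $\infty$ to $1$. So for $\lambda \neq 0, 1$, the function $h_\lambda$ vanishes at exactly $q+1$ values $y \in \FF$. These values have $y + \bar y \neq 0$, and different $\lambda$ give disjoint sets of values.

Choose a set $\Lambda \subseteq \FF_q \setminus \{0,1\}$ of size $m-1$. Then choose a set $\Gamma$ of $q - 2m + 1$ elements of $\FF$ of nonzero trace, none of which is a zero of any $h_\lambda$ with $\lambda \in \Lambda$. This is possible because there are $q^2 - q$ elements of nonzero trace, and
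\[
  (m-1)(q+1) + (q - 2m + 1) = m(q-1) \leq q^2 - q.
\]
Let
\[
  h = \prod_{\lambda \in \Lambda} h_\lambda \cdot \prod_{\tau \in \Gamma} (\bar y - \bar\tau).
\]
Each value of $y$ of nonzero trace is taken at $q+1$ points of $H$. So $h$ has exactly $m(q^2-1) = (q^3-q)/p$ zeros in $H$.

Finally, on any secant, $h$ involves only powers $u^k$ with $m - q \leq k \leq m-1$. None of these has $k \equiv m \pmod{q+1}$, and this congruence is equivalent to $pk \equiv -1 \pmod{q+1}$. By \eqref{eq:check}, $h^p$ is a codeword. Its weight is $q^3 - (q^3-q)/p$.
\end{proof}

\section{Questions} \label{sec:ques}

For odd $q$, Theorem \ref{thm:dist} places the relative distance between $1/2$ and roughly $1 - 1/p$. The upper bound is not always attained.

\begin{rem}
Let $q = 3$. Then $g_0 = x^2 y + \bar x^2$, and the relation $y^3 = x\bar x - y$ gives
\[
  \bar g_0 = -x^2 (y^2 - 1)^2.
\]
So $g_0$ vanishes at the $3$ points with $x = 0$ and the $8$ points with $y = \pm 1$. Its weight is $16$, whereas the bounds in \eqref{eq:dist} are $15$ and $19$.
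\end{rem}

\begin{ques}
What is $d(\cC_q)$ for odd $q$? For a fixed odd prime $p$, does $d(\cC_q)/q^3$ converge as $e \to \infty$?
\end{ques}

Matthews, Morrison and Murphy \cite{MMM} have defined lifted codes on other plane curves and with other bounds on the degree. Lemma \ref{lem:stable} applies to any code on $H$ that is closed under translation, so the following case seems a natural one to try next.

\begin{ques}
Let $1 \leq t \leq q-2$, and consider the functions on $H$ that agree on every secant with a polynomial in $x$ of degree at most $t$. Is the associated graded space of this code spanned by monomials, and if so, by which ones?
\end{ques}

\end{document}
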